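\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\def\dist{\mathrm{dist}}
\def\C{\mathbf{C}}
\def\bC{\mathbf{\overline{C}}}
\def\R{\mathbf{R}}
\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\title{Quasiconcavity and diameter for Liouville's equation: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bergweiler, Eremenko and Langley on
concave and quasiconcave entire solutions of $\Delta u+e^{2u}=0$, in its full
quantitative form. The tools are Cauchy's estimate, integration by parts and
the maximum principle. We also simplify the proof of their lower bound for the
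diameter of the metric $e^u|dz|$, and replace their constant $4\pi/3$ by the
sharp constant $5\pi/3$.

\smallskip
2020 MSC 35J61, 35B53, 30D30.

\smallskip
Keywords: Liouville equation, quasiconcavity, Schwarzian derivative,
maximum principle, diameter.
\end{abstract}

\section{Introduction}

A conformal metric $\sigma$ on $\C$ with line element $e^u|dz|$ has curvature
$1$ precisely when
\begin{equation}\label{eq}
\Delta u+e^{2u}=0 .
\end{equation}
By Liouville's formula \cite{Li}, we then have
\begin{equation}\label{dev}
u=\log\frac{2|f'|}{1+|f|^2}
\end{equation}
with a locally univalent meromorphic function $f$ in $\C$, the developing map.
Composing $f$ with a rotation of the sphere does not change $u$. The letters
$u$, $f$ and $\sigma$ keep this meaning in all that follows.

Eremenko, Gui, Li and Xu \cite{EGLX} showed that $u$ is bounded above if and
only if
\begin{equation}\label{exc}
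f(z)=L(z)\quad\text{or}\quad f(z)=L(e^{az+b})
\end{equation}
with $L$ linear-fractional and $a\neq0$. They posed two conjectures, on
concavity and on diameter, which were settled by Bergweiler, Eremenko and
Langley \cite{BEL}. We give simpler proofs of the three theorems
of~\cite{BEL}, keeping their numbering.

\begin{theorem}\label{thm1}
The developing map of a concave solution of \eqref{eq} has the form
$L(e^{az+b})$.
\end{theorem}

This is a consequence of the next result, whose proof is our main object.
Recall that $u$ is \emph{quasiconcave} when all the sets $\{u\geq c\}$ are
convex.

\begin{theorem}\label{thm2}
Suppose that $f$ is not one of the functions \eqref{exc}. Then for every $M>0$
the inequality
\begin{equation}\label{defect}
u\left(\frac{a_1+a_2}{2}\right)<\min\{u(a_1),u(a_2)\}-M
\end{equation}
holds for some $a_1,a_2\in\C$. In particular, $u$ is not quasiconcave.
\end{theorem}

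The proof in \cite{BEL} rests on asymptotic integration of $w''+Aw=0$, where
$2A$ is the Schwarzian derivative of $f$. It uses Stokes sectors for
polynomial $A$, and Wiman--Valiron theory for transcendental $A$. Recently
Gui, Li, Wang and Xu \cite{GLWX} classified the quasiconcave solutions by PDE
methods, using the linearized equation, a gradient estimate and a
divergence-free tensor. They also have a very short argument for the concave
case alone. As they point out, their approach yields neither \eqref{defect}
nor the diameter estimate.

Our proof needs no asymptotics, no distinction of cases and no earlier
classification theorem. If \eqref{defect} never holds, the single value $u(z)$
gives a lower bound for $u$ in a whole disk around $z/2$. This bounds
$|A(z/2)|$ by a multiple of $\max\{1,-u(z)\}^2$. Since $u$ is almost harmonic
where it is very negative, the maximum principle then forces $A$ to be
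constant. The plan of classifying solutions by proving directly that $A$ is
constant was used by Hang and Wang \cite{HW} for metrics of finite area, and
by Cai, Lai and Zhang \cite{CLZ} for solutions bounded above.

The third theorem appears in \cite{BEL} with the constant $4\pi/3$, and the
question whether that constant is best possible is left open there.

\begin{theorem}\label{thm3}
If $f$ is not one of the functions \eqref{exc}, then $(\C,\sigma)$ has
diameter at least $5\pi/3$.
\end{theorem}

Here we retain two ideas of \cite{BEL}: to look for a disk with three
singularities of $f^{-1}$ on its boundary, and to produce distant points by
Lindel\"of's theorem. We find the disk by minimizing a radius of convergence,
so that the classification of singularities is not needed. The example that
closes the paper shows that $5\pi/3$ is attained. Sections \ref{sec2}
and~\ref{sec3} are independent of each other.

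\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

Differentiation of \eqref{dev} gives the classical identity
\[
A:=u_{zz}-u_z^2
=\frac12\left(\frac{f''}{f'}\right)'-\frac14\left(\frac{f''}{f'}\right)^2 .
\]
Thus $2A$ is the Schwarzian of $f$, and it is entire because $f$ is locally
univalent. The Schwarzians of $z$ and $e^{az}$ are $0$ and $-a^2/2$, and the
Schwarzian determines a function up to post-composition with a
linear-fractional map. Hence $A$ is constant exactly when \eqref{exc} holds.

We use one local and one global lemma. The first step of the local one, that
a lower bound for the spherical derivative implies an upper bound, is due to
Grahl and Nevo \cite{GN}; Steinmetz \cite{St} derived it from Cauchy's
estimate, see also \cite{FKR}. Its second step is Caccioppoli's inequality.
The global lemma is a Phragm\'en--Lindel\"of argument.

\begin{lemma}\label{local}
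If $t\geq1$ and $u(z)\geq-t$ for $|z-z_0|\leq2$, then $|A(z_0)|\leq Ct^2$,
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix $\zeta$ with $|\zeta-z_0|\leq1$, and rotate the sphere so that
$f(\zeta)=0$. The entire function
\[
\frac{f(z)^2}{f'(z)}=f'(\zeta)(z-\zeta)^2+\cdots
\]
has modulus at most $2e^{-u(z)}\leq2e^t$ for $|z-\zeta|=1$. So Cauchy's
estimate gives $e^{u(\zeta)}=2|f'(\zeta)|\leq4e^t$. Consequently, in the disk
$|z-z_0|\leq1$ the function $v=t+2-u$ satisfies
\[
0\leq v\leq4t\quad\text{and}\quad
\Delta(v^2)=2ve^{2u}+8|v_z|^2\geq8|v_z|^2 .
\]
Let $\eta$ be the translate to $z_0$ of a fixed smooth non-negative radial
function with integral $1$ and compact support in the unit disk. By the mean
value property of $A=-v_{zz}-v_z^2$ and integration by parts,
\[
|A(z_0)|=\left|\int\eta A\right|
\leq\left|\int v\,\eta_{zz}\right|+\frac18\int v^2\Delta\eta\leq Ct^2 ,
\]
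where the integrals are taken with respect to area.
\end{proof}

\begin{lemma}\label{global}
An entire function $g$ which satisfies $|g|^{1/2}\leq\max\{1,-u\}$ in $\C$ is
constant.
\end{lemma}

\begin{proof}
If $g$ is not constant, then by Cauchy's estimate
\[
\psi(z)=\log|g(z)|-\frac12\log|z|+\frac1{|z|}
\]
is unbounded above for $|z|\geq1$. Choose $K>1$ with $\psi<K$ on the unit
circle. The open set $\Omega=\{z\colon|z|>1,\ \psi(z)>K\}$ is not empty, and
$\psi=K$ on $\partial\Omega$. In $\overline\Omega$ we have
$|g(z)|>|z|^{1/2}\geq1$, and therefore
\[
-u(z)\geq|g(z)|^{1/2}>|z|^{1/4}.
\]
It follows that, for all sufficiently small $\epsilon>0$,
\[
\Delta(\psi+\epsilon u)=|z|^{-3}-\epsilon e^{2u}
\geq|z|^{-3}-\epsilon\exp\left(-2|z|^{1/4}\right)>0\quad\text{in }\Omega .
\]
Moreover, $\psi+\epsilon u\leq K$ on $\partial\Omega$. As $z\to\infty$ in
$\Omega$ we have $|g(z)|\to\infty$, so that
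\[
\psi+\epsilon u\leq\log|g|+1-\epsilon|g|^{1/2}\to-\infty .
\]
The maximum principle gives $\psi+\epsilon u\leq K$ in $\Omega$. Letting
$\epsilon\to0$ we obtain $\psi\leq K$ in $\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that for some $M>0$ no pair $a_1,a_2$ satisfies \eqref{defect}. Choose
$m\geq1$ such that $u(a_2)\geq-m$ for $|a_2|\leq4$. Take $a_1=z$ and let $a_2$
run through this disk. The midpoints fill the closed disk of radius $2$ around
$z/2$, and in that disk we thus have
\[
u\geq\min\{u(z),-m\}-M\geq-(m+M)\max\{1,-u(z)\}.
\]
By Lemma \ref{local},
\[
|A(z/2)|\leq C(m+M)^2\max\{1,-u(z)\}^2,\quad z\in\C .
\]
Lemma \ref{global}, applied to $g(z)=A(z/2)/(C(m+M)^2)$, shows that $A$ is
constant. Hence \eqref{exc} holds, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A concave $u$ is quasiconcave, so \eqref{exc} holds. If $f$ were
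linear-fractional, we would have $u(z)=-2\log|z|+O(1)$ as $z\to\infty$. But a
concave function which tends to $-\infty$ on a ray does so at least linearly.
\end{proof}

\begin{remark}
If $f(z)=L(e^{az+b})$, then $u$ has period $2\pi i/a$. A periodic quasiconcave
function on a line is constant. So the quasiconcave solutions in this family
depend only on $\Rea(az)$.
\end{remark}

\begin{remark}
The two lemmas also recover the classification of solutions bounded above
from \cite{EGLX}. If $u\leq K$, Harnack's inequality for Poisson's equation
bounds $K-u$ in the disk of radius $2$ around $z$ by an absolute constant
times $K-u(z)+e^{2K}$. Then $|A|\leq C'\max\{1,-u\}^2$ by Lemma \ref{local},
and $A$ is constant by Lemma~\ref{global}.
\end{remark}

\section{The diameter of $(\C,\sigma)$. Proof of Theorem~\ref{thm3}}
\label{sec3}

We identify $\bC$ with the unit sphere and write $\dist$ for the spherical
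distance. The $\sigma$-length of a curve is the spherical length of its image
under $f$. By a \emph{cut} we mean a simple curve in $\C$ which tends to
$\infty$ at both ends, such that $f$ has different limits at the two ends. A
cut divides the plane into two domains, its \emph{sides}. The argument of the
next lemma is taken from \cite[Section~4]{BEL}.

\begin{lemma}\label{cut}
Each side of a cut has dense image under $f$. If there is a cut of
$\sigma$-length $\ell$, then the diameter of $(\C,\sigma)$ is at least
$2\pi-\ell$.
\end{lemma}

\begin{proof}
We use Lindel\"of's theorem \cite[p.~179]{GO}: a function which is bounded and
holomorphic on one side of such a curve, and continuous up to the curve,
cannot have different limits at its two ends. If $f$ omitted a neighborhood of
$w\in\C$ on one side, then $1/(f-w)$ would contradict this.

The image of the cut lies within distance $\ell/2$ of its midpoint. Choose a
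point on each side whose image is within $\epsilon$ of the antipode of this
midpoint. A path joining the two points meets the cut, so its $\sigma$-length
is at least $2(\pi-\ell/2-\epsilon)$.
\end{proof}

Let $F$ be meromorphic in $\C$, and let $\phi$ be holomorphic in a convex
domain $G$, with $f\circ\phi=F$. At a finite point $\zeta_0\in\partial G$,
\emph{either $\phi$ extends holomorphically, or $\phi(\zeta)\to\infty$ as
$\zeta\to\zeta_0$}. Indeed, suppose that $\zeta_n\to\zeta_0$ and
$\phi(\zeta_n)\to z_0\in\C$. Composing $F$ with the local inverse of $f$ at
$z_0$, we get a holomorphic function in a disk $U$ around $\zeta_0$. It agrees
with $\phi$ near $\zeta_n$ for large $n$, and hence in the connected set
$U\cap G$. In the second case of the alternative we call $\zeta_0$
\emph{singular}. Taking $F$ linear-fractional, we see that the same
alternative holds for a branch of $f^{-1}$ in a spherical disk.

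Until the end of the proof of Theorem \ref{thm3} we assume that
\begin{equation}\label{ass}
\text{\eqref{exc} does not hold, and the diameter of $(\C,\sigma)$ is less
than $2\pi$.}
\end{equation}

\begin{lemma}\label{strip}
Let $F(\zeta)=L(\zeta)$ or $F(\zeta)=L(e^\zeta)$, with $L$ linear-fractional.
Suppose that $\phi$ is holomorphic in a strip $|\Ima\zeta|<h_0$, that
$f\circ\phi=F$, and that $\phi(x)\to\infty$ as $x\to\pm\infty$. Then $\phi$
extends to a strip $|\Ima\zeta|<h$, where $h_0\leq h<\infty$, which has a
finite singular boundary point. Moreover, $\phi$ tends to $\infty$ at both
ends of each horizontal line in this strip.
\end{lemma}

\begin{proof}
Suppose that $\phi$ extends to an entire function. Like $F$, it is univalent
in every disk of radius $1$, so $|\phi''/\phi'|\leq4$ by Bieberbach's
inequality $|a_2|\leq2$ for normalized univalent functions
\cite[Thm.~2.2]{D}. Thus $\phi''/\phi'$ is a constant $c$. If $c\neq0$, then
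$\phi(\zeta)=c_1e^{c\zeta}+c_2$ is bounded on one half of the real axis. If
$c=0$, then $\phi$ is affine and \eqref{exc} holds. Both cases are excluded.

So the radius of convergence $\rho(x)$ of the Taylor series of $\phi$ at
$x\in\R$ is finite. It is continuous in $x$, and the circle of convergence
contains a singular point $\zeta_x$, which is not real. Let $\gamma_x$ consist
of the open chord from $\zeta_x$ to $x+\rho(x)$, followed by the ray
$[x+\rho(x),+\infty)$. The real part increases strictly along $\gamma_x$, so
$F$ and $\phi$ are injective on it. Since $F(\zeta_x)\neq L(\infty)$, the
curve $\phi(\gamma_x)$ is a cut. Now
\begin{equation}\label{decay}
\frac{|F'(\zeta)|}{1+|F(\zeta)|^2}=O\left(|\Rea\zeta|^{-2}\right),
\quad|\Rea\zeta|\to\infty .
\end{equation}
If $\rho$ were bounded on a sequence $x_n\to+\infty$, the $\sigma$-lengths of
the corresponding cuts would tend to $0$, contrary to Lemma \ref{cut} and
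\eqref{ass}. Hence $\rho(x)\to\infty$ as $x\to+\infty$, and likewise as
$x\to-\infty$. Therefore $\rho$ attains its minimum $h$ at some point $x_0$.
Then $\phi$ extends to the strip $|\Ima\zeta|<h$, and $\zeta_{x_0}$ is a
singular point on its boundary.

Finally, let $|y|<h$. By \eqref{decay}, the $\sigma$-distance between
$\phi(x+iy)$ and $\phi(x)$ tends to $0$ as $x\to\pm\infty$. So a finite limit
point of $\phi(x+iy)$ would also be one of $\phi(x)$, and there is none.
\end{proof}

\begin{proposition}\label{three}
Some branch of $f^{-1}$ in a spherical disk has at least three singular
boundary points.
\end{proposition}

\begin{proof}
A germ of $f^{-1}$ at a finite point has finite radius of convergence, since
otherwise it would be entire and injective, and $f$ would be affine. This
gives a branch in a disk with a singular boundary point $a$.

Map the half-plane $\Ima\zeta<1$ onto this disk by a linear-fractional $F$
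with $F(\infty)=a$, and apply Lemma \ref{strip} to $\phi=f^{-1}\circ F$ with
$h_0=1$. Then $\phi$ is holomorphic for $\Ima\zeta<h$, and the singular point
must lie on the line $\Ima\zeta=h$. So $\phi\circ F^{-1}$ is a branch of
$f^{-1}$ in a disk with two singular boundary points $a$ and $b$.

Map the right half-plane onto the new disk by a linear-fractional $L$ with
$L(\infty)=a$ and $L(0)=b$. Apply Lemma \ref{strip} again, now to
$F(\zeta)=L(e^\zeta)$ and $\phi=f^{-1}\circ F$ with $h_0=\pi/2$. We obtain a
strip with a singular point $\zeta_0$ on one boundary line. The substrip of
width $\pi$ adjacent to that line is mapped by $F$ conformally onto a disk.
For the branch $\phi\circ F^{-1}$ in this disk, the three distinct points $a$,
$b$ and $F(\zeta_0)$ are singular.
\end{proof}

This already gives the bound $4\pi/3$ of \cite{BEL}. Indeed, two of the three
points bound an arc of length at most $2\pi/3$. Nearby arcs in the disk with
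the same endpoints are mapped by the branch onto cuts, and Lemma \ref{cut}
applies. For the sharp bound we use two cuts instead of one.

\begin{lemma}\label{arcs}
Let three points divide a circle on the sphere into three closed arcs, and let
$I$ and $J$ be the two shortest. Then there are points $\alpha,\beta\in\bC$
such that
\begin{equation}\label{ab}
\dist(\alpha,x)+\dist(\beta,y)-\dist(x,y)\leq\frac\pi3,
\quad x\in I,\ y\in J .
\end{equation}
\end{lemma}

\begin{proof}
Let $R\leq1$ be the Euclidean radius of the circle. Parametrize it
periodically by arc length as $w(s)$, so that $w(0)$ is the common endpoint of
$I$ and $J$, and so that $x=w(-s)$ and $y=w(t)$ with $s,t\geq0$ and
$s+t\leq4\pi R/3$. Put $\alpha=w(-\pi/6)$ and $\beta=w(\pi/6)$.

If $s\leq\pi/6$, the left side of \eqref{ab} is at most
$\dist(\alpha,x)+\dist(x,\beta)\leq\pi/3$. The case $t\leq\pi/6$ is symmetric.
In the remaining case the left side is at most $s+t-\dist(x,y)-\pi/3$. By the
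triangle inequality, the length of an arc minus the distance between its
endpoints does not decrease when the arc is prolonged. Hence
\[
s+t-\dist(x,y)\leq\frac{4\pi R}{3}-2\arcsin\frac{\sqrt3R}{2}\leq\frac{2\pi}3 .
\]
The last inequality is an equality for $R=1$, and it holds for $R<1$ because
the middle term has derivative at least $4\pi/3-2\sqrt3>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume \eqref{ass}. Apply Lemma \ref{arcs} to the three points given by
Proposition \ref{three}, and let $\epsilon>0$. Push $I$ and $J$ into the disk
by less than $\epsilon$, keeping their endpoints, to obtain two disjoint open
circular arcs. The branch of $f^{-1}$ maps these onto disjoint cuts $\Gamma_I$
and~$\Gamma_J$.

Choose $p$ on the side of $\Gamma_I$ not containing $\Gamma_J$, and $q$ on the
side of $\Gamma_J$ not containing $\Gamma_I$. By Lemma \ref{cut} we can
arrange that $f(p)$ and $f(q)$ are within $\epsilon$ of the antipodes of
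$\alpha$ and $\beta$, respectively. A path from $p$ to $q$ meets $\Gamma_I$
and afterwards $\Gamma_J$, at points whose images are within $\epsilon$ of
some $x\in I$ and $y\in J$. By \eqref{ab}, its $\sigma$-length is at least
\[
\bigl(\pi-\dist(\alpha,x)\bigr)+\dist(x,y)+\bigl(\pi-\dist(\beta,y)\bigr)
-6\epsilon\geq\frac{5\pi}3-6\epsilon .
\]
Letting $\epsilon\to0$ proves the theorem.
\end{proof}

\begin{example}
We show that the diameter in Theorem \ref{thm3} can be equal to $5\pi/3$.

Let $H$ be the closed unit disk, which is a hemisphere, with the three cube
roots of unity removed. Its boundary arcs $I_1,I_2,I_3$ have length $2\pi/3$.
Let $L_j$ be a linear-fractional map which sends the positive real axis onto
$I_j$ and the upper half-plane onto the exterior of the unit disk. Glue a copy
$E_j$ of the half-plane $\Ima\zeta\geq0$ to $H$, identifying $x\in\R$ with
$L_j(e^x)\in I_j$. This gives a simply connected Riemann surface with a locally
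univalent map $f$ to $\bC$, equal to the identity on $H$ and to $L_j(e^\zeta)$
on $E_j$.

By a theorem of Nevanlinna \cite{N}, an open simply connected surface spread
over the sphere, whose only singularities are finitely many logarithmic branch
points, is conformally equivalent to $\C$. Our surface has three such points,
so we may regard $f$ as a meromorphic function in $\C$. It has three
asymptotic values and hence is not of the form \eqref{exc}. Thus the diameter
is at least $5\pi/3$.

For the opposite inequality, note that $H\cup E_j$ is a chain of hemispheres,
namely $H$ and the strips $k\pi\leq\Ima\zeta\leq(k+1)\pi$. In the metric
completion, each of them has the two endpoints of $I_j$ on its boundary. A
hemisphere is convex, and a spherical triangle has perimeter at most $2\pi$.
So the distances from any point of $H\cup E_j$ to these two endpoints add up
to at most $4\pi/3$.

Now let $p\in H\cup E_j$ and $q\in H\cup E_k$. The arcs $I_j$ and $I_k$ have an
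endpoint in common, and their other endpoints are at most $2\pi/3$ apart. We
can go from $p$ to $q$ through the common endpoint, or through the other
endpoints. The lengths of these two routes add up to at most
\[
\frac{4\pi}3+\frac{4\pi}3+\frac{2\pi}3=\frac{10\pi}3 ,
\]
so the distance from $p$ to $q$ is at most $5\pi/3$.
\end{example}

\begin{remark}
By \cite{N}, the Schwarzian of this extremal function is a polynomial of degree
one. After an affine change of variable, $f$ is therefore a quotient of two
solutions of Airy's equation $w''=zw$.
\end{remark}

\end{document}
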